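# Existence and classification of Higgs superfields on G-supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reductions of a principal bundle $P$ to a closed subgroup $H$ correspond to global sections of $P/H$, the classical Higgs fields. Sardanashvily carried this correspondence over to principal G-superbundles under a local triviality assumption. We remove the assumption and then study which reductions exist. Over a DeWitt supermanifold, Higgs superfields of an arbitrary G-Lie supergroup have the same homotopy classification as ordinary Higgs fields on the underlying manifold. Conversely, a complete or compact G-supermanifold on which reducibility is decided by the underlying bundle must be DeWitt. In the complete case, one canonical superbundle detects this property. As an application, the G-extension of a compact $H^\infty$-supermanifold of positive dimension has no supermetric of any signature.

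## 1 Introduction

Spontaneous symmetry breaking in classical gauge theory is described by a reduction of the structure group $G$ of a principal bundle $P\to M$ to a closed subgroup $H$. This description rests on the following fact [1].

**Theorem 1.** *Principal $H$-subbundles of $P$ correspond bijectively to global sections of $P/H\to M$.*

Such sections are called Higgs fields, and pseudo-Riemannian metrics are the basic example. Their existence is a problem of homotopy theory.

Sardanashvily [2, Theorem 2] extended Theorem 1 to a principal superbundle $\hat P\to\hat M$ in the category of G-supermanifolds. He assumed that the structure supergroup $\hat G$ is a principal superbundle over its quotient $\hat G/\hat H$. This was checked in [2] for Cartan supersubgroups of supermatrix groups. The later paper [3] adds the DeWitt case and retains the assumption. Neither paper decides when a section of $\hat P/\hat H$, called a *Higgs superfield*, exists.

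Throughout, the Grassmann algebra has finite rank $N\ge2$, and a hat is dropped on passing to the underlying smooth object. Our first step is to remove the assumption.

**Theorem 2.** *Let $\hat H$ be any closed G-Lie supersubgroup of any G-Lie supergroup $\hat G$. Then $\hat G/\hat H$ exists, and $\hat G\to\hat G/\hat H$ is a principal superbundle. For every principal $\hat G$-superbundle $\hat P\to\hat M$, the reductions to $\hat H$ correspond bijectively to the global sections of $\hat P/\hat H\to\hat M$.*

Every Higgs superfield has an underlying Higgs field. However, a G-superfunction is determined along the nilpotent directions by a single germ, so partitions of unity are unavailable in general. Our main goal is to find when one can nevertheless pass from Higgs fields to Higgs superfields.

**Theorem 3.** *Let $\hat M$ be a DeWitt supermanifold, and let $\hat G$, $\hat H$, $\hat P$ be as in Theorem 2.*

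*(a) Every smooth section of $P/H\to M$ is homotopic to one that underlies a Higgs superfield. In particular, $\hat P$ is reducible to $\hat H$ iff $P$ is reducible to $H$.*

*(b) Two Higgs superfields are homotopic iff their underlying Higgs fields are.*

*(c) The assignment $\hat P\mapsto P$ is a bijection between isomorphism classes of principal $\hat G$-superbundles over $\hat M$ and of principal $G$-bundles over $M$. Reductions of $\hat P$ modulo gauge transformations correspond bijectively to reductions of $P$ modulo gauge transformations.*

The supergroups here need not be DeWitt or matrix ones, and their structure constants need not be real.

The assumption on the base is sharp. Call a G-supermanifold *complete* if its charts can be continued along all nilpotent directions (Definition 2). This class contains DeWitt supermanifolds, their quotients by free properly discontinuous actions, and all $\hat G/\hat H$. In Section 3 we attach to every $\hat M$ a principal superbundle $\hat K$ with an affine structure supergroup.

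**Theorem 4.** *If $\hat M$ is complete or compact, the following conditions are equivalent.*

*(i) $\hat M$ is a DeWitt supermanifold.*

*(ii) For all $\hat G$, $\hat H$ and $\hat P\to\hat M$, reducibility of $P$ to $H$ implies reducibility of $\hat P$ to $\hat H$.*

*If $\hat M$ is complete, they are also equivalent to each of the following.*

*(iii) The superbundle $\hat K$ is reducible to the linear supersubgroup.*

*(iv) $H^1(M,\mathfrak d\mathcal G_M)=0$, where $\mathfrak d\mathcal G_M$ is the sheaf of supervector fields.*

Nor can one replace the assumption on the base by a nontrivial assumption on the supergroups.

**Theorem 5.** *Fix $\hat G$ and $\hat H$. The implication in (ii) holds for all $\hat M$ and $\hat P$ iff $\dim\hat G/\hat H=(0,0)$. For every other pair, it fails over one and the same contractible open subset of $B^{1,0}$.*

Let us compare these statements with results for other notions of a supermanifold. For graded (Berezin–Kostant–Leites) manifolds, the quotient theorem goes back to Kostant [5]; see also [6]. Masuoka [7] has recently shown that such quotients have a trivialization lifting property. For DeWitt-type cosets and superbundles, see [8, 9, 10]. Our proof of Theorem 2 adapts the usual slice argument. Its additional content is the non-DeWitt case, which arises already for the discrete subgroup of $B^{1,0}$ generated by a nonzero nilpotent element.

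Theorem 3 is an analogue of the Oka–Grauert principle [11]. It is in the line of Batchelor's theorem [12], the acyclicity of DeWitt supermanifolds [4], and the topological classifications of super vector bundles and gerbes over graded manifolds [13, 14]. The further difficulty here is that our superbundles are locally trivial only in the Euclidean topology and have non-DeWitt fibers.

We know of no earlier form of Theorems 4 and 5. In particular, Theorem 4 is a converse to the acyclicity theorem. Its proof borrows the radiant vector field and the volume argument from affine geometry [15]. The closest work concerns completeness and radiance obstructions for manifolds over Weil algebras, due to Shurygin, Smolyakova and Shurygin Jr. [16, 17, 18]. The implication (iii)$\Rightarrow$(i) is a graded counterpart of their study of complete radiant manifolds. That superconnections can be obstructed on non-DeWitt supermanifolds is known from [4].

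## 2 Supermanifolds

We use the conventions of [2, 4]. Let $\Lambda$ have generators $c^1,\dots,c^N$ and nilpotent ideal $\mathcal R$. Write
$$B^{n,m}=\Lambda_0^n\oplus\Lambda_1^m=\mathbb R^n\times\mathcal R^{n,m},\qquad q=q_0+q_1+\dots+q_N,$$
where $q_k$ has degree $k$ in the generators. The component $q_0$ is the body of $q$.

A *box* is a set $W\times C$, where $W\subset\mathbb R^n$ is open and $C\subset\mathcal R^{n,m}$ is open and convex. The box $D_W=W\times\mathcal R^{n,m}$ is called a *tube*.

The sheaf of G-superfunctions on $B^{n,m}$ is the inverse image, under $q\mapsto q_0$, of the sheaf
$$\mathcal A(W)=C^\infty(W)\otimes\Lambda\otimes\wedge\mathbb R^m .$$
Its sections over any box $W\times C$ therefore form the ring $\mathcal A(W)$. In coordinates $u^A=(x^i,y^j)$, they read $F=\sum_I F_I(x)y^I$. The value $F(q)\in\Lambda$ is computed by Taylor expansion at $q_0$. This expansion shows that the degree $k$ part of $F(q)$ depends only on $q_0,\dots,q_k$, and that
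$$dF_q(w)=\sum_A w^A(\partial_AF)(q),\qquad w\in B^{n,m},\tag{1}$$
$$E\big(F(q)\big)=\sum_a c^a\frac{\partial F}{\partial c^a}(q)+\sum_A(Eq^A)(\partial_AF)(q).\tag{2}$$
Here derivatives are left ones, and $E=\sum_a c^a\partial/\partial c^a$ multiplies elements of degree $k$ by $k$.

A G-supermanifold $\hat M=(M,\mathcal G_M)$ is a Hausdorff paracompact ringed space, with an evaluation morphism, locally modelled on this example. Morphisms are given in charts by tuples of even and odd superfunctions. Formulas such as $s(v)h$ below denote composites of morphisms, and not merely of their underlying maps.

The body of the Jacobian supermatrix of a morphism has two diagonal blocks $J_0,J_1$, which locally depend only on $q_0$. The morphism is a local isomorphism wherever both blocks are invertible. This is the inverse function theorem for graded domains, with the $c^a$ as parameters.

By (1), the real Jacobian of a coordinate change is block triangular with respect to degree. Its determinant is
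$$(\det J_0\,\det J_1)^{2^{N-1}}.\tag{3}$$

The local equations $q_0=\mathrm{const}$ define the *soul foliation* of $M$. "Leaf" always refers to this foliation.

**Definition 1.** *$\hat M$ is DeWitt if there are a surjection $\beta:M\to X$ onto a Hausdorff paracompact manifold and an atlas $X_\alpha\to W_\alpha$ of $X$ whose charts are covered by isomorphisms $\hat M|_{\beta^{-1}(X_\alpha)}\to\hat D_{W_\alpha}$.*

Prolonging the transition functions of any $n$-manifold $X$ to tubes in $B^{n,0}$ gives a DeWitt supermanifold $\hat X$. It contains $X$ as its set of real points.

**Definition 2.** *$\hat M$ is complete if every point of $M$ lies in the image of a local isomorphism $\hat D_W\to\hat M$ defined on a whole tube.*

**Lemma 1.** *Two morphisms with the same germ at a point have the same germ at every point of the leaf through it.*

*Proof.* The set $Z$ where the germs agree is open. Let $q$ be a limit of points of $Z$ within a leaf. Since the target is Hausdorff, the two values at $q$ coincide. On a small box around $q$, both morphisms are then given in one target chart by elements of $\mathcal A(W)$. The box contains a point of $Z$ with body $q_0$, so these elements have the same germs at $q_0$. Hence $q\in Z$. $\square$

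**Lemma 2.** *If $\hat F$ is complete, every germ of a morphism from $\hat B^{n,m}$ to $\hat F$ extends to a tube.*

*Proof.* Lift the germ through a local isomorphism $j:\hat D_{W'}\to\hat F$. The components of the lift belong to $\mathcal A(W)$ for some $W$, which we shrink until their body maps $W$ into $W'$. They define a morphism $\hat D_W\to\hat D_{W'}$. Compose it with $j$. $\square$

## 3 Superbundles

G-Lie supergroups are the group objects of this category. As in [2], a *closed supersubgroup* is a homomorphism $i:\hat H\to\hat G$ whose underlying map is a closed imbedding and whose morphism of structure sheaves is an epimorphism.

Superbundles are locally trivial over open subsets of $M$ in the Euclidean topology. A principal superbundle is thus given by a cocycle of morphisms $\hat U_\alpha\cap\hat U_\beta\to\hat G$. A *reduction* is a principal $\hat H$-supersubbundle. A *homotopy* between two sections is a section of the pull-back superbundle over $\hat M\times\hat B^{1,0}$ that restricts to them at the points $0$ and $1$.

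We now construct $\hat K$. Let $\dim\hat M=(n,m)$. Over each chart introduce fiber coordinates $\xi^A_a$, $a=1,\dots,N$, of parity opposite to that of $u^A$. Glue them by the rule
$$\xi'^B_a=\frac{\partial u'^B}{\partial c^a}+\sum_A\xi^A_a\,\partial_Au'^B.\tag{4}$$
This rule says that the odd derivation $\partial/\partial c^a+\sum_A\xi^A_a\partial_A$ is the same in both charts. The cocycle condition follows from the chain rule.

The transformations (4) take values in the affine supergroup
$$\hat B^{Nm,Nn}\rtimes\widehat{GL}(Nm|Nn;\Lambda).$$
Let $\hat K\to\hat M$ be the principal superbundle that they define. We call it *reducible* if it reduces to $\widehat{GL}(Nm|Nn;\Lambda)$. By Theorem 2, this means that the affine superbundle (4) has a global section $\xi$.

Local sections of (4) form a torsor under $N$ copies of the odd part of $\mathfrak d\mathcal G_M$. Its class is the Kodaira–Spencer class of $\hat M$, viewed as a family with odd parameters $c^a$. The underlying bundle $K$ is always reducible, because the fiber of (4) is contractible.

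## 4 The proof of Theorem 2

Since $i$ is an epimorphism on structure sheaves, coordinates on $\hat H$ near the unit $e$ are pull-backs of superfunctions on $\hat G$. So $i$ has a local left inverse, and the body of its Jacobian at $e$ is injective.

Take a chart of $\hat G$ centered at $e$, and choose a real graded complement to the image of this body Jacobian. The complement defines a morphism $s:\hat V\to\hat G$ with $s(0)=e$, where $V$ is a neighbourhood of $0$ in some $B^{k,l}$. Consider
$$\mu:\hat V\times\hat H\to\hat G,\qquad \mu(v,h)=s(v)h.$$

The differential of multiplication at $(e,e)$ is addition, so $\mu$ is a local isomorphism at $(0,e)$. After shrinking $V$, it is one at all points $(v,e)$. By right translations, it is a local isomorphism everywhere.

Let $\zeta:G\to G/H$ be the ordinary quotient map. Since the map underlying $\mu$ is a local diffeomorphism, so is $\zeta\circ s$. Shrink $V$ until $\zeta\circ s$ is an open imbedding. Then $\mu$ is bijective onto $\zeta^{-1}(\zeta s(V))$. It is therefore an $\hat H$-equivariant isomorphism onto this open part of $\hat G$.

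For $g\in G$, put $\mu_g=L_g\circ\mu$, where $L_g$ is the left translation. The images of these isomorphisms cover $G$. On overlaps, equivariance gives
$$\mu_{g'}^{-1}\circ\mu_g(v,h)=\big(\tau_{g'g}(v),\,a_{g'g}(v)h\big),$$
where $(\tau_{g'g},a_{g'g})$ is the restriction of the left side to $h=e$.

The morphisms $\tau_{g'g}$ satisfy the cocycle identity, and their underlying maps are transition functions of the Hausdorff paracompact manifold $G/H$. They define a G-supermanifold $\hat G/\hat H$. The $\mu_g$ trivialize the projection $\hat\zeta:\hat G\to\hat G/\hat H$ as a principal $\hat H$-superbundle.

An $\hat H$-invariant morphism factors uniquely through the first factor in each trivialization. Hence $\hat\zeta$ is a quotient in the categorical sense. For the same reason, multiplication descends to a left action of $\hat G$ on $\hat G/\hat H$.

The remaining step is that of [2]. The cocycle of $\hat P$ glues the products $\hat U_\alpha\times\hat G/\hat H$ into a superbundle $\hat P/\hat H$. The projection $\hat P\to\hat P/\hat H$ is locally $\mathrm{Id}\times\hat\zeta$, so it is a principal $\hat H$-superbundle.

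Local sections of a reduced supersubbundle differ by $\hat H$-valued morphisms, so they project to a single global section of $\hat P/\hat H$. Conversely, a global section has local lifts to $\hat P$, and any two of them differ by an $\hat H$-valued morphism. These lifts span a reduced supersubbundle. The two constructions are mutually inverse. $\square$

## 5 The proof of Theorem 3

We need the following fact, which is proved in the Appendix.

**Lemma 3.** *Every G-Lie supergroup $\hat G$ and every quotient $\hat G/\hat H$ is complete.*

Let $\hat M$ be DeWitt. The bundle $\beta:M\to X$ has contractible fibers. Choose a smooth section of it, and identify $X$ with the image. Then $X$ is a strong deformation retract of $M$. By the covering homotopy theorem, two sections of a smooth bundle over $M$ that agree on $X$ are homotopic. Likewise, two principal bundles that are isomorphic over $X$ are isomorphic.

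In a tube chart, $X$ is the graph of a smooth map $a:W\to\mathcal R^{n,m}$. The morphism $(x,y)\mapsto(x,y)+a(x)$ is an automorphism of the tube, because its body map and body Jacobian are identities. We may thus use tube charts in which $X=W\times\{0\}$.

**Lemma 4.** *Let $\hat Y\to\hat M$ be a superbundle with complete typical fiber $\hat F$, and let $h$ be a smooth section of $Y|_X$.*

*(a) There is a global section of $\hat Y$ whose underlying map restricts to $h$ on $X$. It is unique if $m=0$.*

*(b) Suppose that such a section is already given over $\beta^{-1}(O)$, where $O$ is a neighbourhood of a closed set $A\subset X$. Then the global section can be chosen to agree with it near $\beta^{-1}(A)$.*

*Proof.* Let $\mathcal S$ be the sheaf of local sections of $\hat Y$. Let $\mathcal L\subset\mathcal S|_X$ consist of the germs whose underlying maps agree with $h$ on $X$.

*Step 1: a section along $X$.* Take a trivialization of $\hat Y$ and a chart of $\hat F$, and restrict to a small $W$ on which $h$ takes values in that chart. Germs of $\mathcal L$ are then exactly the tuples
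$$h^B(x)+\sum_{|I|>0}F^B_I(x)\,y^I,$$
where the $F^B_I$ are arbitrary smooth $\Lambda$-valued functions of the appropriate parities. Thus $\mathcal L|_W$ is isomorphic, as a sheaf of sets, to the sheaf of smooth sections of a trivial vector bundle.

A sheaf of sets on a paracompact space is soft if it is so locally [19, II, Théorème 3.4.1]. Hence every section of $\mathcal L$ over a closed subset $A$, possibly empty, extends to a section $\ell$ over $X$. If $m=0$, each stalk of $\mathcal L$ has only one element.

*Step 2: continuation along leaves.* Let $W\times C$ be a box over which $\hat Y$ is trivial. By Lemma 2, a germ of $\mathcal S$ at $(w,b)$ extends to $W'\times C$ for some neighbourhood $W'$ of $w$. By Lemma 1, the germs of this extension along $\{w\}\times C$ are uniquely determined.

The restriction of $\mathcal S$ to a leaf is therefore locally constant. It is constant because the leaves are simply connected. For $q\in M$, let $s_q\in\mathcal S_q$ be the continuation of $\ell_{\beta(q)}$ along the leaf.

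*Step 3: the germs $s_q$ form a section.* Write $q=(w,b)$ in a tube chart. Cover the segment from $(w,0)$ to $(w,b)$ by trivializing boxes $W'\times C_i$, $i=0,\dots,r$. Arrange that $0\in C_0$, $b\in C_r$, and that there are points $b_i\in C_{i-1}\cap C_i$.

Shrinking $W'$ finitely many times, we obtain sections $s_i$ on $W'\times C_i$ with two properties. The section $s_0$ represents $\ell$ along $W'\times\{0\}$, and $s_i=s_{i-1}$ near $W'\times\{b_i\}$. Then $s_r$ has germ $s_{q'}$ at every $q'\in W'\times C_r$. So the $s_q$ define a global section.

The uniqueness claim and (b) follow from Lemma 1. $\square$

By Lemma 3, Lemma 4 applies to $\hat Y=\hat P/\hat H$. Given a smooth section of $P/H$, it yields a Higgs superfield whose underlying field agrees with that section on $X$. The two smooth sections are then homotopic. This proves (a).

For (b), let $\hat h^0,\hat h^1$ have homotopic underlying fields. Restrict a smooth homotopy to $X$, and extend it to $t\in\mathbb R$ so that it is stationary for $t<1/3$ and for $t>2/3$. Apply Lemma 4(b) to the DeWitt supermanifold $\hat M\times\hat B^{1,0}$, with
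$$A=X\times\big((-\infty,0]\cup[1,\infty)\big)$$
and with the pull-backs of $\hat h^0,\hat h^1$ as the given section. The result is a homotopy of Higgs superfields. The converse follows by restricting to real $t$.

For (c), let $\hat P,\hat P'$ have cocycles $g_{\alpha\beta},g'_{\alpha\beta}$. Their isomorphisms are the families $f_\alpha=g'_{\alpha\beta}f_\beta g_{\alpha\beta}^{-1}$, that is, the sections of a superbundle with the complete fiber $\hat G$. By Lemma 4, $P\cong P'$ implies $\hat P\cong\hat P'$.

Next, let $P\to M$ be any principal $G$-bundle, and take a cocycle $X_\alpha\cap X_\beta\to G$ of $P|_X$. By Lemma 4 with $m=0$, its members extend uniquely to morphisms $\hat X_\alpha\cap\hat X_\beta\to\hat G$. By uniqueness, the extensions form a cocycle on $\hat X$.

Lemma 4 for the trivial superbundle $\hat M\times\hat X$ gives a morphism $\hat M\to\hat X$ that is the identity on $X$. Pull the cocycle back along it. The underlying bundle of the resulting superbundle agrees with $P$ over $X$, and is therefore isomorphic to $P$.

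Finally, gauge classes of reductions of $\hat P$ are the isomorphism classes of principal $\hat H$-superbundles whose extension to $\hat G$ is isomorphic to $\hat P$. The same description holds for $P$. The classification just proved, applied to $\hat H$ and to $\hat G$, identifies the two sets. $\square$

## 6 The proof of Theorem 4

We assume $n+m>0$, since the discrete case is trivial.

Theorem 3 gives (i)$\Rightarrow$(ii). Since $K$ is always reducible, (ii) implies (iii). A class in $H^1(M,\mathfrak d\mathcal G_M)$ is represented by an affine superbundle with fiber $\hat B^{n+m,n+m}$. Its underlying bundle has a section, so Lemma 4 gives (i)$\Rightarrow$(iv). The torsor description of (4) gives (iv)$\Rightarrow$(iii).

Both remaining implications use the following vector field.

**Lemma 5.** *If $\hat K$ is reducible, there is a smooth vector field $v$ on $M$ whose components in every chart have the form*
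$$v_0=0,\qquad v_k=k\,q_k-p_k(q_0,\dots,q_{k-1}),\quad k=1,\dots,N,\tag{5}$$
*with smooth $p_k$. The pull-back of $v$ under a local isomorphism $\hat D_W\to\hat M$ has this form on the whole tube.*

*Proof.* Given a section $\xi$ of (4), set $\eta^A=\sum_a c^a\xi^A_a$ and
$$v^A(q)=Eq^A-\eta^A(q).$$
Multiply (4) by $c^a$ on the left, sum over $a$, and evaluate at $q$. Subtracting the result from (2) with $F=u'^B$ gives
$$v'^B=\sum_Av^A(\partial_Au'^B)(q).$$
By (1), this is the transformation law of a vector field.

The degree $k$ part of $\eta^A(q)$ involves only the degree $k-1$ parts of the $\xi^A_a(q)$. It therefore vanishes for $k=0$, and depends only on $q_0,\dots,q_{k-1}$ otherwise. This proves (5). The last assertion holds because $\xi$ pulls back to a section over the tube. $\square$

**The complete case.** Assume (iii). On a tube, the flow equations of (5) are solved successively, each being linear in $q_k$:
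$$q_k(t)=e^{kt}q_k(0)+\int_t^0e^{k(t-\tau)}\,p_k\big(q_0,\dots,q_{k-1}(\tau)\big)\,d\tau.\tag{6}$$
So the flow exists for all $t$.

The equations $q_k=p_k/k$ determine exactly one zero $\nu(w)$ of $v$ over each $w\in W$, and it depends smoothly on $w$. Induction on $k$ in (6) shows that $q(t)\to\nu(q_0)$ as $t\to-\infty$.

Since $M$ is covered by local isomorphisms $j:\hat D_W\to\hat M$, the flow $\phi_t$ of $v$ on $M$ also exists for all $t$. The zero set $X$ of $v$ is a closed $n$-dimensional submanifold, with local parametrizations $j\circ\nu$. The limit $\beta(q)=\lim_{t\to-\infty}\phi_t(q)$ exists and satisfies
$$\beta(j(u))=j(\nu(u_0)).$$
Cover each $W$ by smaller sets, so that we may assume $j\circ\nu$ to be an open imbedding into $X$. We claim that $j$ is then a bijection onto $\beta^{-1}(j\nu(W))$.

Suppose that $j(u)=j(u')$. Applying $\beta$ gives $u_0=u'_0$. The backward orbits of $u$ and $u'$ have the same image under $j$, and both tend to $\nu(u_0)$. Since $j$ is injective near this point, the orbits coincide for large negative $t$. Hence $u=u'$.

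Suppose next that $\beta(q)\in j\nu(W)$. The set $j(D_W)$ is open and contains $\beta(q)$, so it contains $\phi_t(q)$ for some $t$. It is invariant under the flow, and therefore contains $q$.

A bijective local isomorphism is an isomorphism. Thus the inverses of the morphisms $j$ form an atlas as in Definition 1, which proves (i).

**The compact case.** Let $\widehat{OSp}(n_+,n_-|r;\Lambda)\subset\widehat{GL}(n_++n_-|2r;\Lambda)$ be the closed supersubgroup that preserves the form
$$\sum_{i\le n_+}x^ix'^i-\sum_{i>n_+}x^ix'^i+\sum_{j=1}^r\big(y^j\bar y'^j-\bar y^jy'^j\big).\tag{7}$$

**Lemma 6.** *Let $M$ be compact and $\hat K$ reducible. Then, for every $d\ge1$, the frame superbundle of the sum of $d$ copies of $T\hat M$ has no reduction to an orthogonal-symplectic supergroup.*

*Proof.* Suppose that there is a reduction. In a chart, express the coordinate frame through a local frame of the reduced supersubbundle. Let $S_0,S_1$ be the diagonal blocks of the body of the resulting supermatrix, and put
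$$\rho=|\det S_0\,\det S_1|^{2^{N-1}/d}.$$
The body blocks of an orthogonal-symplectic supermatrix have determinants $\pm1$. So $\rho$ does not depend on the chosen frame.

Under a coordinate change, $\rho=|\det J_0\det J_1|^{2^{N-1}}\rho'$. By (3), $\rho\,dq$ is a positive smooth density on $M$.

Locally $\rho$ depends only on $q_0$, so $v(\rho)=0$. By (5), the divergence of $v$ with respect to this density is
$$n\sum_{k\ \mathrm{even}}k\binom Nk+m\sum_{k\ \mathrm{odd}}k\binom Nk=2^{N-2}N(n+m)>0.$$
This is impossible, since a divergence integrates to zero over a compact manifold. $\square$

The underlying structure group $GL(n|m;\Lambda)$ of $T\hat M$ deformation retracts onto $O(n)\times O(m)$. Acting diagonally on two copies of the fiber, this subgroup preserves (7) with $n_+=2n$, $n_-=0$, $r=m$. Here $y$ and $\bar y$ are the odd coordinates of the two copies.

The underlying frame bundle of $T\hat M\oplus T\hat M$ is therefore reducible to $OSp(2n,0|m;\Lambda)$. If (ii) held, both this frame superbundle and $\hat K$ would be reducible, contrary to Lemma 6. So (ii) fails on a compact $\hat M$, and hence so does (i). $\square$

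## 7 The proof of Theorem 5

If $\dim\hat G/\hat H=(0,0)$, then $\hat P/\hat H\to\hat M$ is a local isomorphism. Every smooth section then underlies a Higgs superfield.

Otherwise, $\dim G/H>0$. Let $q_{12}$ be the coefficient of $c^1c^2$ in $q\in B^{1,0}$, and put
$$U_\pm=\{q_0<0\}\cup\{\pm q_{12}>0\},\qquad M=U_+\cup U_-.$$
The open set $M$ is star-shaped about $-1$. The intersection $U_+\cap U_-$ is the tube over $(-\infty,0)$.

Choose a smooth curve $g:(-\infty,0)\to G$ such that every point of the identity component $G^0$ is a limit point of $g(t)$ as $t\to0^-$. It suffices that $g$ visit each point of a countable dense subset at times tending to $0$. By Lemmas 3 and 4, $g$ extends to a morphism from the tube to $\hat G$. Let $\hat P$ have this transition function. The bundle $P$ is trivial because $M$ is contractible, so it is reducible to $H$.

A Higgs superfield would be a pair of morphisms $h_\pm:\hat U_\pm\to\hat G/\hat H$ with $h_+=gh_-$ on the overlap. By Lemmas 2 and 3, their germs at the points $\pm c^1c^2$ extend to morphisms $f_\pm$ on a tube over some interval $(-\delta,\delta)$.

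For small $\delta$, Lemma 1 shows that $f_\pm=h_\pm$ on the tube over $(-\delta,0)$. Hence
$$f_+(t)=g(t)f_-(t),\qquad -\delta<t<0.$$
Passing to limits gives $f_+(0)=af_-(0)$ for every $a\in G^0$. But the orbits of $G^0$ are open in $G/H$, which has positive dimension. This contradiction proves the theorem. $\square$

This $\hat M$ has a single chart, so its superbundle $\hat K$ is reducible. The example therefore also shows that completeness cannot be omitted from the implication (iii)$\Rightarrow$(i).

## 8 Supermetrics

Let $\dim\hat M=(n,2m)\ne(0,0)$. Following [2], a *supermetric* is a reduction of the frame superbundle of $\hat M$ to the supergroup that preserves (7). We allow any signature $(n_+,n_-)$ with $n_++n_-=n$.

**Theorem 6.** *(a) Let $\hat M$ be DeWitt with body $X$, and let $V\to X$ be the real vector bundle with transition functions $J_1$. A supermetric of signature $(n_+,n_-)$ exists iff $TX$ has a subbundle of rank $n_-$ and $V$ has a complex structure.*

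*(b) Let $\hat M$ be compact and $\hat K$ reducible. Then $\hat M$ has no supermetric of any signature. This applies to the G-extension of every compact $H^\infty$-supermanifold.*

*Proof.* The body map
$$GL(n|2m;\Lambda)/OSp(n_+,n_-|m;\Lambda)\to GL(n,\mathbb R)/O(n_+,n_-)\times GL(2m,\mathbb R)/Sp(2m,\mathbb R)$$
is an equivariant fibration. Its fibers are contractible, being quotients of a simply connected nilpotent group by a connected closed subgroup. By Theorem 3, a supermetric therefore exists iff $TX$ has a metric of the given signature and $V$ has a fiberwise symplectic form. These are the stated conditions.

The first claim in (b) is Lemma 6 with $d=1$. The transition functions of an $H^\infty$-atlas have real coefficients, so $\xi=0$ is a global section of (4). $\square$

Part (a) agrees with the familiar picture for graded manifolds, cf. [20]. Part (b) has no counterpart there.

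For instance, the quotient of $B^{n,2m}\setminus\{0\}$ by $q\mapsto2q$ is a compact $H^\infty$-supermanifold. Its underlying frame bundle is trivial, because the matrix $2\cdot\mathbf 1$ lies in the identity component. Nevertheless, it has no supermetric.

On complete supermanifolds, existence can depend on dynamics. Let $Z$ be a nowhere vanishing vector field on an $n$-manifold $X$, and put $\epsilon=c^1c^2$. Since $\epsilon^2=0$, the formula
$$\gamma:x^i\mapsto x^i+\epsilon Z^i(x)$$
defines an automorphism of $\hat X$. Its $k$th power shifts the coefficient of $\epsilon$ by $kZ(q_0)$. So $\gamma$ generates a free properly discontinuous action, and $\hat M=\hat X/\mathbb Z$ is complete.

The underlying frame bundle of $\hat M$ always reduces to $O(n;\Lambda_0)$, the corresponding quotient being contractible. A supermetric of signature $(n,0)$, however, gives a $\Lambda_0$-valued metric $g$ on $X$ with positive definite body $g_0$ and
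$$g=\gamma^*g=g+\epsilon L_Zg.$$
This forces $L_Zg_0=0$. Conversely, a real Riemannian metric with $L_Zg_0=0$ prolongs to a $\gamma$-invariant supermetric.

Thus *$\hat M$ has a supermetric of signature $(n,0)$ iff $Z$ is a Killing field of some Riemannian metric on $X$.* On the two-torus with angles $(\theta,\varphi)$, this holds for $Z=\partial_\theta$. It fails for $Z=\partial_\theta+\sin\varphi\,\partial_\varphi$, which has an attracting closed orbit.

We do not give a general reducibility criterion for an individual superbundle over a non-DeWitt base. Theorems 4 and 5 show that the underlying bundle cannot supply one.

## 9 Appendix. Completeness of supergroups

We prove Lemma 3. Let $j:\hat O\to\hat G$ be the inverse of a chart, with $j(0)=e$. Near the origin define
$$d(u,v)=j^{-1}\big(j(u)^{-1}j(v)\big).$$
The components of $d$ are germs of the sheaf $\mathcal A$, so $d$ extends to a product of tubes. The identities
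$$d(u,u)=0,\qquad d(0,v)=v,\qquad d\big(d(u,v),d(u,w)\big)=d(v,w)\tag{8}$$
are identities between such germs. They therefore hold on $\hat D_W$ for a sufficiently small ball $W$ centered at $0$. We also take $W$ so small that the body Jacobian of $d$ in its second argument is invertible there.

Choose a neighbourhood $O'\subset O\cap D_W$ of $0$ such that $j(d(u,v))=j(u)^{-1}j(v)$ on $\hat O'\times\hat O'$. For a point $a\in D_W$, put
$$O_a=\{w\in D_W:\ d(a,w)\in O'\},\qquad j_a=j\circ d(a,\cdot).$$
Then $O_a$ is a neighbourhood of $a$, and $j_a:\hat O_a\to\hat G$ is a local isomorphism. If $b\in O_a$, then (8) gives, near $b$,
$$j_b(w)=j\big(d(d(a,b),d(a,w))\big)=j_a(b)^{-1}j_a(w).$$

So the germs of $j_a$ and $j_b$ at $b$ differ by a left translation by a point of $G$. Consequently, the germs of all the morphisms $L_g\circ j_a$ form a covering space of $D_W$. Over $O_a$, it is the product of $O_a$ and the discrete set $G$.

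Since $D_W$ is contractible, this covering has a section through the germ of $j_0=j$. The section is a local isomorphism $\hat D_W\to\hat G$ that takes $0$ to $e$. Its left translates cover $G$, so $\hat G$ is complete.

Now let $s$ be the slice from Section 4. By Lemma 2, its germ at $0$ extends to a tube in $B^{k,l}$. The composite $\hat\zeta\circ s$ is a local isomorphism near $0$. After shrinking the base of the tube, it is one at all real points.

Invertibility of the body Jacobian is a locally constant property along leaves. Hence $\hat\zeta\circ s$ is a local isomorphism on the whole tube. Its left translates cover $G/H$, so $\hat G/\hat H$ is complete. $\square$
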